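\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\F{\mathcal F}
\def\br#1{\langle #1\rangle}

\begin{document}

\title{The invariant of tied links, by sorting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness of the
Aicardi--Juyumaya skein invariant of tied links. The proof starts from
Reidemeister's theorem, and does not assume that the Homflypt polynomial
exists. We use a state sum which has at most one term on a tangle whose
strands are stacked in the order of their labels. Its invariance under the
second and third Reidemeister moves then follows by sorting the strands,
with no Yang--Baxter computation. The ties are handled by a sum over
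colorings, which satisfies the skein rule term by term.
\end{abstract}

\maketitle

\section*{Introduction}

The Jones polynomial and its two--variable extension, the Homflypt polynomial
\cite{HOMFLY,PT}, are characterized by skein rules. It is easy to see that
such rules determine at most one invariant; the work lies in showing that
they are consistent. Aicardi and Juyumaya \cite{AJ} introduced \emph{tied
links}, that is, links whose components are grouped into classes by ties.
Their main theorem, Theorem \ref{main} below, asserts that three rules
define a three--variable invariant $\F$ of these objects. On links with a
single class, $\F$ is the Homflypt polynomial.

\smallbreak
Three approaches to invariants of this kind are known. The proof in
\cite{AJ}, to which \cite{AJ2} also refers, adapts the induction of
Lickorish and Millett \cite{LM}. It has to show independence of the order of
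the crossings, of the base points and of the order of the components. The
second approach uses the Markov trace on the algebra of braids and ties
\cite{AJtrace}, together with Alexander and Markov theorems. The third, the
shortest that we know of, was developed for related invariants of classical
links. Lickorish \cite[Appendix B]{CJKL} and Poulain d'Andecy and Wagner
\cite{PW} expressed them through linking numbers and Homflypt polynomials of
sublinks. Kauffman and Lambropoulou \cite{KL} observed that such a formula
can serve as a definition, the skein rules being then checked by induction.
This approach takes the Homflypt polynomial for granted, and its existence
is the hard special case of Theorem \ref{main}.

\smallbreak
Here we prove the whole theorem, this case included. We construct $\F$
explicitly at a dense set of numerical values of the variables, and the easy
uniqueness argument does the rest. The construction uses the state model of
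Jones \cite{Jo} and Turaev \cite{Tu}, drawn on diagrams as in \cite{Ja,Ka}.
The invariance of this model is usually obtained from the Yang--Baxter
equation, verified by expanding both sides (see for instance \cite{PrW}) or
by means of quantum groups. One must then add either Markov's theorem or a
computation for oppositely oriented strands. We replace all this by one
observation, Proposition \ref{sort}: when the strands of a tangle are stacked
in the order of their labels, the state sum has at most one term. The second
and third moves are evident for such tangles, whatever the orientations, and
the skein rule allows us to restack the strands.

\smallbreak
Several ingredients are borrowed. Besides the model itself, so are the
recovery of a polynomial from its specializations \cite{Tu}, and the use of
the skein rule to pass between versions of a Reidemeister move \cite{LM}. The
sum over colorings in Section \ref{colors} is a tied version of the formulas
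in \cite{CJKL,PW}. Sums of this shape go back at least to Jaeger \cite{Ja2},
and Galindo and Rodr\'iguez Sierra \cite{GR} have recently obtained them from
Yang--Baxter operators. What we have not found in the literature is the
sorting argument, and the term by term proof of the tied skein rule. No
result of these papers is used in our proof.

\smallbreak
The plan is the following. Section \ref{tied} recalls the definitions.
Section \ref{invariant} states the theorem and reduces it to the numerical
case. Section \ref{states} is devoted to the state sum. In Section
\ref{colors} we add the ties, which completes the proof, and we deduce a
closed formula for $\F$.

\section{Tied links}\label{tied}

\begin{definition}[\cite{AJ}]
A \emph{tied link} is a nonempty oriented link in $S^3$ together with finitely
many \emph{ties}, each joining two points of the link. Two components lie in
the same \emph{class} if they are equal or are connected by a chain of ties.
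Two tied links are \emph{tie--isotopic} if an ambient isotopy carries one to
the other, respecting the orientations and the classes.
\end{definition}

A diagram of a tied link is a planar link diagram on which the ties are
marked, with their ends away from the crossings. Ties create no crossings.
An \emph{invariant} is a function on diagrams that is constant on
tie--isotopy classes.

\smallbreak
\noindent{\bf Notation.} We write $D_+$, $D_-$, $D_0$ for diagrams that agree
outside a disc, and contain in it a positive crossing, a negative crossing,
and their oriented smoothing. If both strands point upwards, the overstrand
of $D_+$ enters from the left. Adding a tie between the two strands inside the
disc gives $D_{+,\sim}$, $D_{-,\sim}$ and $D_\sim$, respectively. We write
$D\sqcup\bigcirc$ for $D$ together with a separate circle not tied to $D$.

\smallbreak
From knot theory we need only three basic facts (see \cite{Li}). Diagrams of
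isotopic oriented links are related by planar isotopies and oriented
Reidemeister moves. Every diagram becomes a diagram of an unlink after
switching some crossings. The signs of the crossings between two components
add up to twice their linking number, which is an isotopy invariant.

\section{An invariant for tied links}\label{invariant}

Let $u,z,w$ be indeterminates, and let $A=\mathbb C(u,z,w)$.

\subsection{}
The following is Theorem 1 in the arXiv version of \cite{AJ}.

\begin{theorem}\label{main}
There is exactly one invariant $\F$ of tied links, with values in $A$, that
obeys the following rules:
\begin{itemize}
\item[I] $\F(\bigcirc)=1$;
\smallskip
\item[II] $\F(D\sqcup\bigcirc)=\dfrac1{wz}\,\F(D)$;
\smallskip
\item[III] $\dfrac1w\F(D_+)-w\F(D_-)
=(1-u^{-1})\F(D_\sim)+\dfrac1w(1-u^{-1})\F(D_{+,\sim})$.
\end{itemize}
\end{theorem}

A tie from a component to itself does not change the classes, so in I and II
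the circle may carry such ties.

\begin{remark}\label{rules}
As noted in \cite{AJ}, rule III has two useful consequences, where
$\epsilon=\pm1$:
\begin{itemize}
\item[IV] $\dfrac1{uw}\F(D_{+,\sim})-w\F(D_{-,\sim})=(1-u^{-1})\F(D_\sim)$;
\smallskip
\item[V] $\F(D_\epsilon)=w^{2\epsilon}\bigl[\F(D_{-\epsilon})
+(u^\epsilon-1)\F(D_{-\epsilon,\sim})\bigr]
+w^\epsilon(u^\epsilon-1)\F(D_\sim)$.
\end{itemize}
Indeed, IV is III applied to two strands that are already tied. For
$\epsilon=-1$, rule V is a rearrangement of III. For $\epsilon=1$, it is
obtained by eliminating $\F(D_{+,\sim})$ between III and IV.
\end{remark}

\subsection{Reduction to numerical values}
Put
$$
y=\frac1{wz},\qquad \delta=\frac{1-uw^2}{w(u-1)},\qquad
\Lambda=\mathbb Z\bigl[u^{\pm1},w^{\pm1},(u-1)^{-1},y\bigr]\subset A .
$$
Since $u,w,y$ are algebraically independent, the elements of $\Lambda$ can be
evaluated at any \emph{point} $p=(u_0,w_0,y_0)$ with coordinates in a field,
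where $u_0\ne0,1$ and $w_0\neq0$. A \emph{solution at $p$} is an invariant
with values in that field which obeys I--III with $u_0,w_0,y_0$ in place of
$u,w,y$.

\begin{proposition}\label{unique}
For every tied diagram $D$ there is $f_D\in\Lambda$ such that every solution,
at any point $p$, takes the value $f_D(p)$ on $D$.
\end{proposition}

\begin{proof}
Let $\F$ be a solution; we omit the evaluation at $p$ from the notation.
Suppose first that $D$ represents an unlink with $n$ components and $k$
classes. If $n>1$, remove one component and call $D'$ the remaining unlink,
with the induced classes. If the removed component formed a class by itself,
then $\F(D)=y\F(D')$ by II. Otherwise, put a curl on a component of $D'$ from
the same class, and apply IV at its crossing. The two diagrams on the left of
IV are tie--isotopic to $D'$, and the one on the right to $D$. Hence
$\F(D)=\delta\F(D')$. By I, we may therefore take $f_D=y^{k-1}\delta^{n-k}$.

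In general we use induction on the number of crossings and, for a fixed
number of crossings, on the least number $s$ of switches that turn the
underlying diagram into a diagram of an unlink. If $s>0$, apply V at a
crossing whose switch lowers $s$. Its coefficients lie in $\Lambda$, and the
three diagrams on its right side come earlier in the induction. This gives
$f_D$.
\end{proof}

For a real number $q>1$ and an integer $N\ge1$, set
$[N]=\sum_{a=1}^Nq^{2a-N-1}$. The next statement is proved in Sections
\ref{states} and \ref{colors}.

\begin{proposition}\label{numerical}
For every real $q>1$ and all integers $N,d\geq1$, there is a real--valued
solution at the point $(q^2,\,q^{-N-1},\,d[N])$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Proposition \ref{unique} at the point $(u,w,y)$. For existence,
choose the elements $f_D$ and put $\F(D)=f_D$. Each instance of invariance, or
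of I, II or III, asserts that a certain element $g\in\Lambda$ is zero. By
Propositions \ref{unique} and \ref{numerical}, $g$ vanishes at all the points
$(q^2,q^{-N-1},d[N])$. Clearing denominators, we may assume that $g$ is a
polynomial in $u,w,y$. Now let $d$ vary, then $N$, then $q$. Each time we
obtain polynomials in one variable with infinitely many roots, so $g=0$.
\end{proof}

\section{The state sum}\label{states}

In this section diagrams have no ties. We fix $q>1$ and $N\ge1$, and write
$x=q-q^{-1}$ and $\mu_a=q^{2a-N-1}$.

\subsection{}
A \emph{tangle} is an oriented diagram in a disc, possibly with endpoints on
the boundary. The crossings cut it into \emph{edges}. For an immersed plane
curve $\gamma$, let $r(\gamma)$ be the total clockwise turning of its tangent,
divided by $2\pi$. This number equals $\pm1$ for a simple closed curve, and
it is unchanged by regular homotopies fixed near the ends.

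\begin{definition}
A \emph{state} is a labeling of the edges by $1,\dots,N$ in which every
crossing is of one of two kinds. Let $\epsilon$ be the sign of the crossing,
$a$ the incoming label of the overstrand, and $b$ that of the understrand.
\begin{itemize}
\item A \emph{pass}: both strands keep their labels. Its weight is
$q^\epsilon$ if $a=b$, and $1$ otherwise.
\item A \emph{swap}: $a<b$, and the strands exchange their labels. Its weight
is $\epsilon x$.
\end{itemize}
Smoothing all the swaps according to the orientation gives the \emph{curves}
of the state, along which the labels are constant. A curve $\gamma$ with
label $a$ has weight $\mu_a^{r(\gamma)}$. The weight of the state is the
product of the weights of its crossings and of its curves.
\end{definition}

Let $\br T$ be the sum of the weights of the states of $T$ having prescribed
labels at the endpoints. We regard it as a function of these labels; for a
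link diagram it is a number. It is unchanged by planar isotopies fixed near
the boundary. Weights multiply when a diagram is cut along a circle. Hence a
linear relation between the brackets of some tangles persists when they are
all completed in the same way to larger diagrams.

\begin{proposition}\label{local}
We have:
\begin{enumerate}
\item[(i)] $\br{D_+}-\br{D_-}=x\br{D_0}$;
\item[(ii)] adding a curl of sign $\epsilon$ multiplies the bracket by
$q^{\epsilon N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Work inside the disc, with incoming labels $a$ on the left and $b$ on the
right. The tangle $D_0$ has one state, of weight $W$, say. If $a=b$, then
$D_\pm$ has one state. Its weight is $q^{\pm1}W$, because smoothing a crossing
does not change the total turning of the two strands. If $a\ne b$, the passes
in $D_+$ and $D_-$ cancel each other. There remains one swap, in $D_+$ if
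$a<b$ and in $D_-$ if $a>b$. It has the curves and labels of the state of
$D_0$, and it contributes $xW$ to the difference.

(ii) Let $a$ be the incoming label, which is then also the outgoing one, and
let $b$ be the label of the loop. The crossing is a pass if $b=a$. Otherwise
it is a swap, which splits off a circle labeled $b$. Put $v=q^\epsilon$, so
that $\epsilon x=v-v^{-1}$.

If the strand meets the crossing first as the overstrand, then the loop adds
$\epsilon$ to the turning, and a swap requires $b>a$. The weight of the
uncurled strand is thus multiplied by
$$
v\cdot v^{2a-N-1}+(v-v^{-1})\sum_{b=a+1}^N v^{2b-N-1}=v^N,
$$
since the sum telescopes. If the strand meets the crossing first as the
understrand, then the loop adds $-\epsilon$ to the turning, and a swap
requires $b<a$. Replacing $a,b$ by $N+1-a$, $N+1-b$ gives the same sum.
\end{proof}

\subsection{Sorting}
Call a tangle \emph{layered} if it consists of arcs without self--crossings,
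ordered from top to bottom, each passing over the lower ones wherever it
meets them. Given the labels at the endpoints, call it \emph{sorted} if,
moreover, the incoming labels of the arcs weakly decrease from top to bottom.

\begin{proposition}\label{sort}
A state of a sorted tangle has no swaps.
\end{proposition}

\begin{proof}
Every label that leaves the disc has entered it, along a curve of the state.
The top arc is always the overstrand, so its label increases at each swap and
is constant elsewhere. But it enters with the largest incoming label, and it
leaves with one of the incoming labels. Hence it takes part in no swap. Erase
it, and repeat the argument with the remaining arcs.
\end{proof}

\begin{proposition}\label{moves}
The bracket is invariant under the second and third Reidemeister moves, for
all orientations.
\end{proposition}

\begin{proof}
The two sides of such a move are layered tangles $T$ and $T'$, with the arcs
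in the same order. Fix the labels at the endpoints, and suppose first that
the tangles are sorted. By Proposition \ref{sort}, the only possible state on
either side is the one in which each arc keeps its label. The move preserves
the turning of each arc, and the sum of the signs of the crossings between
any two arcs. Hence $\br T=\br{T'}$.

Any order of the layers can be sorted by interchanging consecutive layers. So
it suffices to show that such an interchange does not alter
$\br T-\br{T'}$.

\emph{Second move.} Here $T'$ has no crossings and is unaffected. Indicate by
two subscripts, each $+$, $-$ or $0$, what is placed at the two crossings of
$T$. The interchange exchanges $T_{+-}$ and $T_{-+}$, and Proposition
\ref{local}(i) gives
$$
\br{T_{+-}}=\br{T_{++}}-x\br{T_{+0}},\qquad
\br{T_{-+}}=\br{T_{++}}-x\br{T_{0+}}.
$$
If the two arcs run in the same direction, $T_{+0}$ and $T_{0+}$ are planar
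isotopic. If they run in opposite directions, both are obtained from the same
pair of disjoint arcs by adding one positive curl, and Proposition
\ref{local}(ii) applies. In both cases $\br{T_{+0}}=\br{T_{0+}}$.

\emph{Third move.} The interchange switches the crossing between two arcs,
which has the same sign in $T$ and in $T'$. By Proposition \ref{local}(i),
$\br T-\br{T'}$ changes by $\pm x(\br{T_0}-\br{T'_0})$, where the subscript
means that this crossing is smoothed. The smoothing produces two disjoint
arcs. As the two layers were consecutive, the third arc lies above both of
them or below both. There are two possibilities. Either it crosses each of
them once, and then $T_0$ and $T_0'$ are planar isotopic. Or it crosses one of
them twice in $T_0$ and the other twice in $T_0'$, and then a second move
reduces each to the same tangle without crossings. In both cases
$\br{T_0}=\br{T_0'}$.
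\end{proof}

Let $e(D)$ be the sum of the signs of the crossings of a link diagram $D$. By
Propositions \ref{local}(ii) and \ref{moves},
$$
P(D):=q^{-Ne(D)}\br D
$$
is an invariant of oriented links. Since
$\sum_a\mu_a=\sum_a\mu_a^{-1}=[N]$, we have
\begin{equation}\label{circle}
P(\emptyset)=1,\qquad P(D\sqcup\bigcirc)=[N]\,P(D).
\end{equation}
Proposition \ref{local}(i) becomes $q^NP(D_+)-q^{-N}P(D_-)=xP(D_0)$. Dividing
by $q$, and putting $u_0=q^2$ and $w_0=q^{-N-1}$, we get
\begin{equation}\label{skein}
\frac1{u_0w_0}P(D_+)-w_0P(D_-)=(1-u_0^{-1})P(D_0).
\end{equation}

\section{Construction of $\F$ via colorings}\label{colors}

\subsection{}
A \emph{coloring} $c$ of a tied diagram $D$ assigns to each component one of
the colors $1,\dots,d$, so that tied components get the same color. Let
$D^{c,i}$ be the possibly empty diagram formed by the components of color
$i$, with the ties forgotten. Let $m(D,c)$ be the sum of the signs of the
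crossings between strands of different colors. Define
\begin{equation}\label{G}
G(D)=\frac1{d[N]}\sum_c\,w_0^{\,m(D,c)}\prod_{i=1}^dP(D^{c,i}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{numerical}]
We show that $G$ is a solution at $(u_0,w_0,d[N])$. A tie--isotopy matches the
colorings of two diagrams. It preserves the isotopy type of each $D^{c,i}$,
and also $m(D,c)$, which is twice a sum of linking numbers. So $G$ is an
invariant.

A separate untied circle can take any of the $d$ colors, and by
(\ref{circle}) it multiplies the corresponding term by $[N]$. This gives I
and II.

We check III for one coloring at a time. The diagrams $D_+$ and $D_-$ have the
same colorings. Those in which the two strands in the disc have equal colors
are exactly the colorings of $D_{+,\sim}$. Read outside the disc, they are
also exactly the colorings of $D_\sim$.

If the two strands have different colors, then $c$ contributes nothing to the
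right side of III. It contributes nothing to the left side either, because
$D_+^{c,i}=D_-^{c,i}$ for every $i$, and $m(D_+,c)=m(D_-,c)+2$.

If both strands have color $i$, then $m$ and the factors of the other colors
are the same for the four diagrams. Moreover, $D_+$ and $D_{+,\sim}$ give the
same term. Since $w_0^{-1}-w_0^{-1}(1-u_0^{-1})=(u_0w_0)^{-1}$, the required
identity is (\ref{skein}) for the diagrams of color $i$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{A closed formula}
For a classical link $L$, let $H(L)$ be the value of $\F$ on $L$ with all its
components tied together. By I and IV, $H$ is the Homflypt polynomial, whose
existence has thus been proved along the way. For a partition $J$ of the
components of $L$, let $|J|$ be its number of blocks and $L_B$ the sublink
given by a block $B$. Let $\ell(J)$ be the sum of the linking numbers of the
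unordered pairs of components lying in different blocks. The following is the
analogue for $\F$ of the formulas in \cite{CJKL,PW}.

\begin{proposition}\label{closed}
If $D$ is a tied diagram with underlying link $L$, then
$$
\F(D)=\sum_J w^{2\ell(J)}\prod_{j=1}^{|J|-1}(y-j\delta)\prod_{B\in J}H(L_B),
$$
where $J$ runs over the partitions whose blocks are unions of classes.
\end{proposition}

\begin{proof}
Both sides lie in $\Lambda$, so it is enough to compare them at the points of
Proposition \ref{numerical}. There $\F=G$, $y=d[N]$ and $\delta=[N]$, and
(\ref{G}) gives $H=P/[N]$. Now group the colorings in (\ref{G}) by the
partition $J$ into components of equal color. Each $J$ arises from
$d(d-1)\cdots(d-|J|+1)$ colorings, and all of them have $m=2\ell(J)$.
\end{proof}

\subsection{Example}
Put $t=\delta/y$. On the positive Hopf link with its components tied, rule IV
gives the value $uw^2\delta+w(u-1)=\frac wz(ut+uz-z)$. Without the tie,
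Proposition \ref{closed} has the additional term
$w^2(y-\delta)=\frac wz(1-t)$, so the value is $\frac wz(1+ut+uz-t-z)$. Both
values agree with those computed in \cite{AJ}.

\end{document}
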